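# Joint communication and quickest change detection: a converse for all codes and a cube-root law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seo and Lim gave an inner bound on the tradeoff between communication rate and change-detection delay, with a converse for a restricted class of codes. We first determine their region exactly and find that it is degenerate, because their criteria constrain only the start of a codeword. We then impose the criteria uniformly in time and prove that their inner bound is tight among all codes.

Our main result gives the next term. At rate $R$ and false alarm rate $e^{-b}$, the optimal delay is $b/\Delta(R)+\Theta(b^{1/3})$, except in two explicit cases where the correction is $O(\log b)$. For a class of data channels that includes the noiseless ones, we find the exact coefficient of $b^{1/3}$.

## 1. Problem and results

### 1.1 Model

Alphabets are finite and logarithms are natural. A codeword $x^n$ is sent to a data receiver, which observes $Z^n$ through a memoryless channel $W$ of capacity $C>0$. A *code of rate $R$* is a sequence of codebooks $\mathcal C_n$ with $\liminf n^{-1}\log|\mathcal C_n|\ge R$ and vanishing maximal error probability.

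A detector knows $x^n$. It observes independent $Y_i$, with law $p_0(\cdot|x_i)$ for $i<\nu$ and $p_1(\cdot|x_i)$ for $i\ge\nu$. Write $\mathbb P_\nu$ for this law. The detector raises an alarm at a stopping time $N\in\{1,\dots,n+1\}$, where $n+1$ means no alarm.

As in [1], the log-likelihood ratios are bounded: $p_0(\cdot|x)$ and $p_1(\cdot|x)$ have the same support, and
$$\Lambda_i=\log\frac{p_1(Y_i|x_i)}{p_0(Y_i|x_i)}\quad\text{satisfies}\quad|\Lambda_i|\le\gamma .$$
Put $c(x)=\mathrm{KL}(p_1(\cdot|x)\|p_0(\cdot|x))$, and assume $\Delta^*=\max_xc(x)=c(x^*)>0$.

Write $Pf=\sum_xP(x)f(x)$, and let $I(P)$ be the mutual information across $W$. Define
$$\Delta(R)=\max\{Pc:\ I(P)\ge R\},\qquad 0\le R\le C.$$
This function is concave and nonincreasing, and it is positive for $R<C$. Call a maximizing $P$ *optimal*, and let $\sigma^2(R)$ be the least value of $\mathrm{Var}_P\,c$ over optimal $P$. Throughout, $\alpha$ is the false alarm rate and $b=\log(1/\alpha)$.

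### 1.2 Previous results

Seo and Lim [1] adapt Lorden's criteria [3] as follows:
$$\limsup_n\max_{x^n}\frac1{\mathbb E_\infty N}\le\alpha,\qquad \sup_\nu\limsup_n\max_{x^n}\operatorname{ess\,sup}\mathbb E_\nu[(N-\nu+1)^+|Y^{\nu-1}]\le D.\tag{1}$$
Their region consists of the achievable pairs of rate and detection speed, where the speed is $\lim_{\alpha\to0}b/D$.

Their main theorem achieves all pairs below the graph of $\Delta(\cdot)$, using the constant subblock-composition codes of [5]. They prove a converse for "sliding-window typical" codes and leave the general converse open. Their sequel [2] adds feedback and state-dependent data channels. In the present model it gives the same inner bound, and its converse concerns only its own codes.

These results are first-order. I know of no earlier general converse or second-order result for this problem.

### 1.3 New results

We first solve the problem exactly as it is posed in [1].

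**Proposition 1.**

(a) Under (1), the region is $[0,C]\times[0,\infty)$.

(b) If $\sup_\nu$ is moved inside $\limsup_n$ in (1), the region is $[0,C]\times[0,\Delta^*]$.

In both cases a negligible pilot prefix removes the tradeoff. To protect the whole transmission, we require the following for every codeword:
$$\mathbb P_\infty(N>t)\ge(1-\alpha)^t\qquad(0\le t\le n),\tag{2}$$
$$\operatorname{ess\,sup}\mathbb E_\nu[(N-\nu+1)^+|Y^{\nu-1}]\le D\qquad(1\le\nu\le n).\tag{3}$$
These conditions imply (1). Let $D^*(R,\alpha)$ be the infimum of all $D$ for which some code of rate $R$ admits detectors satisfying (2) and (3) for all large $n$. No structure is imposed on the code or the detectors.

Fix $0\le R<C$, and write $\Delta=\Delta(R)$ and $\sigma=\sigma(R)$.

**Theorem 2 (converse for all codes).** For all small $\alpha$,
$$D^*(R,\alpha)\ge(b-6\log b)/\Delta .$$

**Theorem 3 (second-order delay).** As $\alpha\to0$:

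(a) If $\sigma=0$, or if $\Delta(\cdot)$ is affine in a neighbourhood of $R$, then $D^*=b/\Delta+O(\log b)$.

(b) In every other case, $\Delta(\cdot)$ is differentiable at $R$ and
$$0<\liminf\frac{D^*-b/\Delta}{b^{1/3}}\le\limsup\frac{D^*-b/\Delta}{b^{1/3}}\le\kappa:=\left(\frac{9\pi^2\sigma^2|\Delta'(R)|}{8\Delta^4}\right)^{1/3}.$$

(c) In case (b), suppose that the data output determines $c$ of the input, meaning that $W(z|x)W(z|x')>0$ implies $c(x)=c(x')$. Then
$$D^*=\frac b\Delta+(\kappa+o(1))\,b^{1/3}.$$

In particular, under (2) and (3) the region is exactly the closure of the inner bound of [1].

For comparison, the analysis in [1] with subblock length $L$ loses order $L$ in delay and order $(\log L)/L$ in rate. Balancing these losses at a fixed rate gives an excess delay of order $\sqrt{b\log b}$. Theorem 3 lowers this to $b^{1/3}$ and shows that, in case (b), no code does better in order.

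**Example.** In the binary example of [1], $W$ is binary symmetric and $c(0)=0<c(1)$. Part (b) applies at every rate $0<R<C$. If $W$ is noiseless and $R$ is the binary entropy of $p\in(\frac12,1)$, then
$$D^*=\frac{b}{p\,c(1)}+(1+o(1))\left(\frac{9\pi^2(1-p)\,b}{8p^3c(1)\log\frac p{1-p}}\right)^{1/3}.$$

**Method and credit.** Quick detection forces almost every window of about $b/\Delta$ letters to carry enough sensing information $\sum c(x_i)$. If we cut a codeword into rows of that length, this sliding-window constraint says that the partial-sum paths of successive rows do not cross. We then compute the information cost of keeping the paths ordered.

Sliding-window constraints have been studied in coding theory, for example in [6]. The entropy cost of non-crossing paths is a classical idea [7, 8]. We also use Lai's change-of-measure argument [4] and Mogul'skii's blocking method [9]. Finally, we use the fact that good codes have nearly i.i.d. outputs [10], a route suggested in [1].

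## 2. Preliminaries

From now on $b$ is large. Implied constants may depend on the channels, on $R$, and on parameters declared fixed. Put
$$\xi=c-\Delta,\qquad S(t,m)=\sum_{i=t+1}^{t+m}\xi(x_i),\qquad\Lambda(t,m)=\sum_{i=t+1}^{t+m}\Lambda_i,$$
$$w=\lceil b/\Delta\rceil,\qquad u=w^{1/3},\qquad\ell=\lceil w^{3/5}\rceil,\qquad H=\lceil b^2\rceil .$$
Note that $\sqrt w\ll\ell\ll u^2$. Under $\mathbb P_{t+1}$,
$$\Lambda(t,m)=\Delta m+S(t,m)+M_m,\tag{4}$$
where $M$ has independent, centred, bounded increments of variance at most $\gamma^2$.

### 2.1 Standard tools

Besides Shannon's coding theorem, Donsker's theorem and standard martingale inequalities, we use the following facts.

**Relative entropy** [11]. For $f\ge0$,
$$\mathbb E_\mu f\le\mathrm{KL}(\mu\|\mu')+\log\mathbb E_{\mu'}e^f.\tag{5}$$
Consequently, if $(\mu'_j)$ is tight and $\mathrm{KL}(\mu_j\|\mu_j')$ is bounded, then $(\mu_j)$ is tight. On a Polish space, KL is jointly lower semicontinuous under weak convergence.

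**Shearer's inequality** [12]. Suppose sets $J_t$ cover each index in $\{1,\dots,n\}$ exactly $m$ times. Then
$$\sum_t\mathrm{KL}(Z_{J_t}\|Q^{J_t})\le m\,\mathrm{KL}(Z^n\|Q^n),$$
where random variables stand for their laws. This follows from the usual entropy form because cross-entropy against a product law is additive.

**Harris's inequality** [13]. An increasing event and a decreasing event of independent real random variables are nonpositively correlated.

**Non-crossing Brownian motions** (cf. [7]). Let $B$ consist of $k$ independent Brownian motions started at $0$, each of variance $\sigma^2$ per unit time. Let
$$\Omega_L=\{y\in\mathbb R^k:\ 0<y_1<\dots<y_k<L\}.$$
The Dirichlet ground state of $-\frac{\sigma^2}2\nabla^2$ on $\Omega_L$ is $|\det[\sin(i\pi y_j/L)]_{i,j\le k}|$. Its eigenvalue is
$$\mathcal E_k(L)=\frac{\pi^2\sigma^2}{2L^2}\sum_{i=1}^ki^2\ \ge\ \frac{\pi^2\sigma^2k^3}{6L^2}.$$
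Let $A_y$ be the event that $y+B$ stays in $\Omega_L$ during $[0,T]$. The eigenfunction expansion of the killed heat kernel gives
$$\int_{\Omega_L}\mathbb P(A_y)\,dy\le\frac{L^k}{k!}e^{-T\mathcal E_k(L)}.\tag{6}$$
For each closed cube $\mathcal K\subset\Omega_L$, it also gives a constant $c_{\mathcal K}>0$ such that, for all large $T$,
$$\inf_{y\in\mathcal K}\mathbb P\big(A_y,\ y+B(T)\in\operatorname{int}\mathcal K\big)\ge c_{\mathcal K}e^{-T\mathcal E_k(L)}.\tag{7}$$

### 2.2 The supporting line

Assume $\sigma>0$ in this subsection. Then $\Delta<\Delta^*=\Delta(0)$, so $R>0$ and $\Delta(\cdot)$ has a supporting line at $R$ of slope $-1/\lambda$, with $0<\lambda<\infty$. Since $Pc\le\Delta(I(P))$, every $P$ satisfies
$$I(P)+\lambda P\xi\le R,$$
with equality for optimal $P$.

Let $Q$ be the output law of one optimal input. The Kuhn–Tucker conditions say that
$$d(x):=R-\lambda\xi(x)-\mathrm{KL}(W(\cdot|x)\|Q)\ge0,$$
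with equality on the support of that input. This support contains two letters with different values of $c$, which determines $\lambda$. Hence $\Delta'(R)$ exists and equals $-1/\lambda$.

For any random input block, the definition of $d$ gives
$$I(X^m;Z^m)=mR-\sum_{i=1}^m\mathbb E[\lambda\xi(X_i)+d(X_i)]-\mathrm{KL}(Z^m\|Q^m).\tag{8}$$
Let $\mathcal X_0=\{d=0\}$, and let $\Pi$ be the set of laws $P$ on $\mathcal X_0$ with $PW=Q$. By (8) with $m=1$, $\Pi$ is the set of maximizers of $I(P)+\lambda P\xi$. The optimal inputs are exactly the members of $\Pi$ with $P\xi=0$.

Write $Wg(x)=\sum_zW(z|x)g(z)$.

**Lemma 4.** If $\Delta(\cdot)$ is affine near $R$, then $\Pi$ contains laws $P_\pm$ with $P_+\xi>0>P_-\xi$. Otherwise there is a function $g$ with $Qg=0$ such that $Wg-\xi$ is either nonnegative on $\mathcal X_0$ or nonpositive on $\mathcal X_0$.

*Proof.* In the affine case, an optimal input $P$ for a nearby rate $R'$ has $P\xi=(R-R')/\lambda$ and $I(P)\ge R'$. It therefore lies in $\Pi$. Take $R'$ on either side of $R$.

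For any $P\in\Pi$, the function $\Delta(\cdot)$ touches its supporting line at the rate $I(P)=R-\lambda P\xi$. If $P\xi$ takes both signs on $\Pi$, concavity makes $\Delta(\cdot)$ affine near $R$. So in the non-affine case, $\max_\Pi P\xi=0$ or $\min_\Pi P\xi=0$. Linear programming duality gives
$$\max_\Pi P\xi=\min\{Qg:\ Wg\ge\xi\text{ on }\mathcal X_0\},$$
and there is a symmetric formula for the minimum. ∎

### 2.3 The detector

For achievability we use Page's CuSum rule [14]. It stops at the first $t$ with $\max_{j\le t}\sum_{i=j}^t\Lambda_i\ge b$.

**Lemma 5.** This rule satisfies (2). Extend the codeword to an infinite sequence, and let $\tau_t=\inf\{m:\Lambda(t,m)\ge b\}$. Then (3) holds with $D=\sup_t\mathbb E_{t+1}\tau_t$, and
$$\mathbb E_{t+1}\sum_{i=t+1}^{t+\tau_t}c(x_i)\le b+\gamma.\tag{9}$$

*Proof.* Under $\mathbb P_\infty$, the variables $\exp\sum_{i=j}^t\Lambda_i$ for $j=t,t-1,\dots,1$ form a martingale of mean one. So the CuSum statistic at time $t$ is at least $b$ with probability at most $\alpha$. This event is increasing in the $\Lambda_i$, while $\{N\ge t\}$ is decreasing. Harris's inequality gives $\mathbb P_\infty(N=t\,|\,N\ge t)\le\alpha$, and (2) follows.

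Next, $(N-t)^+\le\tau_t$, and $\tau_t$ is independent of $Y^t$. This gives (3). Finally, (9) follows from optional stopping at $\min(\tau_t,m)$ and monotone convergence. ∎

## 3. Achievability

Suppose a law $\mu$ on words of length $m$ has $I(X^m;Z^m)\ge mR$. Shannon's theorem, applied to these words as letters, gives a code of rate $R$ whose codewords are prefixes of concatenations of words in $\operatorname{supp}\mu$. It therefore suffices to construct $\mu$ and to bound $\mathbb E_{t+1}\tau_t$ over all such concatenations and all $t$.

### 3.1 The upper bound in Theorem 3(a)

If $\sigma=0$, take $m=1$ and an optimal input supported on $\{c=\Delta\}$. Then (9) gives $D^*\le(b+\gamma)/\Delta$.

Now let $\sigma>0$ and let $\Delta(\cdot)$ be affine near $R$. Generate $H$ letters as follows. Put $V_i=\sum_{j\le i}(\xi(X_j)+1/b)$. Draw $X_{i+1}$ from $P_+$ if $V_i\le0$, and from $P_-$ otherwise. Since $P_\pm W=Q$, the outputs are exactly i.i.d. with law $Q$.

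The walk $V$ has bounded increments. Its drift toward zero is at least some $\beta>0$ independent of $b$. So for a small fixed $\varepsilon>0$,
$$\mathbb E\big[e^{\varepsilon|V_{i+1}|}\,\big|\,X^i\big]\le(1-\varepsilon\beta/2)e^{\varepsilon|V_i|}+O(1).$$
Thus $\sup_i\mathbb Ee^{\varepsilon|V_i|}=O(1)$. For a large constant $K$, the event $\max_{i\le H}|V_i|\le K\log b$ therefore has probability at least $1/2$.

Let $\mu$ be the input law conditioned on this event. Its output law is at most $2Q^H$ pointwise. By (8),
$$I(X^H;Z^H)\ge HR+\lambda(b-K\log b)-\log2\ge HR.$$
An interval of length $m$ meets at most $m/H+2$ blocks. Hence every concatenation satisfies
$$S(t,m)\ge-\frac mb-2K\Big(\frac mH+2\Big)\log b\ge-\frac{2m}b-4K\log b.$$
Now (9) gives $(\Delta-2/b)\,\mathbb E_{t+1}\tau_t\le b+O(\log b)$, as required.

### 3.2 The upper bound in Theorem 3(b)

Let $P$ be optimal with variance $\sigma^2>0$. Fix an integer $k$ and numbers $a>0$ and $0<\delta<a/2$. Put
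$$\mathcal E=\mathcal E_k(ka),\qquad\theta=\frac{\mathcal E}{\lambda k}+2\delta,\qquad y_j=(j-\tfrac12)a.$$
Let $\mathcal K=\prod_{j\le k}[y_j-\delta,y_j+\delta]$, which lies in $\Omega_{ka}$.

View a word of length $kw$ as $k$ rows of length $w$. Associate with it the path $V=(V_1,\dots,V_k)$, where
$$V_j(i)=y_j+\frac{S((j-1)w,i)}u+\frac{\theta i}w,\qquad0\le i\le w.$$
Let $\mathcal A$ be the set of words over $\operatorname{supp}P$ such that:

1. $V(i)\in\Omega_{ka}$ for all $i$;
2. $V(w)\in\mathcal K$;
3. $\|V(i)-V(i')\|_\infty\le\delta$ whenever $|i-i'|\le\ell$.

**Probability of $\mathcal A$.** We claim that
$$-\log P^{kw}(\mathcal A)\le(\mathcal E+o(1))u.\tag{10}$$
Fix a large $T$. Split $[0,w]$ into $\lfloor u/T\rfloor$ slots, each of length $(T+o(1))u^2$. In each slot, require that $V$ stay in $\Omega_{ka}$, end in $\mathcal K$, and satisfy condition 3 with $\delta/2$. These requirements together imply conditions 1–3.

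Under $P^{kw}$, the increments of $V$ over a slot converge to Brownian motion on $[0,T]$, because the added drift is $O(1/u)$. Since $\ell=o(u^2)$, the oscillation requirement holds with probability tending to one. Staying in $\Omega_{ka}$ and ending in $\operatorname{int}\mathcal K$ is an open condition on paths.

By (7), the portmanteau theorem and compactness of $\mathcal K$, each slot succeeds with probability at least $\frac12c_{\mathcal K}e^{-T\mathcal E}$ for large $w$, uniformly over starting points in $\mathcal K$. The Markov property gives
$$-\log P^{kw}(\mathcal A)\le u\big(\mathcal E+T^{-1}\log(2/c_{\mathcal K})\big).$$
Letting $T\to\infty$ proves (10).

**Rate.** Take $\mu=P^{kw}(\cdot\,|\mathcal A)$. By data processing, the divergence of its output from $Q^{kw}$ is at most $-\log P^{kw}(\mathcal A)$. By condition 2, the sum of $\xi$ over each row is at most $-(\theta-\delta)u$. So (8) and (10) give
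$$I(X^{kw};Z^{kw})\ge kwR+\lambda k(\theta-\delta)u-(\mathcal E+o(1))u\ge kwR.$$

**Window sums.** In a concatenation of words of $\mathcal A$, consider the window of length $w$ that starts after position $i$ of row $j$. If $j=k$, define $V_{k+1}$ as $ka$ plus the first path of the next word. Then
$$\frac{S(t,w)}u=\big(V_{j+1}(i)-V_j(i)\big)+\big(V_j(w)-y_j\big)-a-\theta .$$
The first bracket lies in $(0,2ka)$ and the second in $[-\delta,\delta]$. Therefore, for every $t$,
$$-(a+\theta+\delta)u\le S(t,w)\le O(u).\tag{11}$$

An interval of length at most $\ell$ meets at most two rows. By condition 3, its $\xi$-sum has absolute value at most $2\delta u+\theta u\ell/w\le3\delta u$. Hence, for all $t$ and $m$,
$$|S(t,m)-S(t,w)|\le3\delta u\,(1+|m-w|/\ell).\tag{12}$$

**Delay.** Write $\tau=\tau_t$ and work under $\mathbb P_{t+1}$. Since $u/\ell\to0$, (9), (11) and (12) give $\mathbb E\tau=O(w)$. It follows that $\mathbb EM_\tau^2\le\gamma^2\mathbb E\tau=O(w)$.

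We have $\Lambda(t,\tau)\in[b,b+\gamma]$. So (4), (11) and (12) imply
$$(\Delta-o(1))\,|\tau-w|\le O(u)+|M_\tau| .$$
Thus $\mathbb E|\tau-w|=O(\sqrt w)=o(\ell)$. Using (9), (11) and (12) once more,
$$\Delta\,\mathbb E\tau\le b+\gamma-\mathbb ES(t,\tau)\le b+(a+\theta+4\delta+o(1))u.$$
This holds uniformly in $t$ and in the concatenation.

Now let $\delta\to0$ and $k\to\infty$, so that $\mathcal E/k\to\pi^2\sigma^2/(6a^2)$. Optimizing over $a$ gives
$$\limsup\frac{\Delta D^*-b}u\le\rho^*:=\min_{a>0}\Big(a+\frac{\pi^2\sigma^2}{6\lambda a^2}\Big)=\Big(\frac{9\pi^2\sigma^2}{8\lambda}\Big)^{1/3}.\tag{13}$$
Since $u\sim(b/\Delta)^{1/3}$ and $1/\lambda=|\Delta'(R)|$, this is the stated bound $\kappa$.

## 4. What detection requires of each codeword

Fix a codeword and a detector that satisfies (3) with $D=O(b)$. For $t\le n-H$ with $\mathbb P_\infty(N>t)>0$, put
$$f_t=\mathbb P_\infty(N\le t+H\mid N>t).$$
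Call $t\in\{0,\dots,n-1\}$ *good* if $f_t$ is defined and $f_t\le\alpha b^4$. Otherwise call $t$ *bad*.

**Lemma 6.** Let $t$ be good and let $\tau=\min(N-t,H)$. Then
$$\mathbb E_{t+1}\Big[\sum_{i=t+1}^{t+\tau}c(x_i)\,\Big|\,N>t\Big]\ge b-5\log b.$$

*Proof.* The laws $\mathbb P_{t+1}$ and $\mathbb P_\infty$ agree up to time $t$. Condition both on $N>t$. By optional stopping, the left side is the relative entropy between the two laws of the observations up to time $t+\tau$.

The event $\{N\le t+H\}$ is determined by those observations. Its probability is at least $1-D/H$ under the first law and equals $f_t$ under the second. Data processing gives the lower bound
$$(1-D/H)\log(1/f_t)-\log2\ge b-4\log b-O(1).\qquad∎$$

**Lemma 7.** Suppose also that (2) holds and $n\ge b^4$. Then at most $5n/b^2$ times are bad, and
$$\frac1n\sum_{i=1}^nc(x_i)\ge\frac{b-6\log b}D.\tag{14}$$

*Proof.* Let $q_i=\mathbb P_\infty(N=i\,|\,N\ge i)$. By (2),
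$$\sum_{i\le n}q_i\le-\log\mathbb P_\infty(N>n)\le2\alpha n.$$
Since $f_t\le q_{t+1}+\dots+q_{t+H}$, we get $\sum_tf_t\le2\alpha nH$. The number of bad times is therefore at most $H+2nH/b^4\le5n/b^2$.

Now run an auxiliary Markov chain from $0$ to $n$. From a bad $t$ it jumps by $1$. From a good $t$ it jumps by a fresh sample of the variable $\tau$ of Lemma 6, drawn under $\mathbb P_{t+1}(\cdot\,|N>t)$. The chain is strictly increasing and ends exactly at $n$.

The jumps from good states have total length at least $n(1-5/b^2)$, and each has conditional mean length at most $D$. So their expected number is at least $n(1-5/b^2)/D$. By Lemma 6, each passes over letters whose $c$-values have conditional mean sum at least $b-5\log b$. Since $c\ge0$, multiplying these two bounds gives (14). ∎

**Proof of Theorem 2.** We may assume that an achievable $D$ is at most $b/\Delta$. Let $P$ be a limit point, as $n\to\infty$, of the average letter distribution of the code. Fano's inequality and concavity give $I(P)\ge R$, so $Pc\le\Delta$. By (14), $Pc\ge(b-6\log b)/D$. ∎

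Together with Section 3.1, this proves Theorem 3(a).

**Proof of Proposition 1.** In both parts, $R\le C$ is necessary. For achievability, prefix a capacity-achieving code with $m=o(n)$ copies of $x^*$.

(a) Choose an output $y$ and a number $q$ with $q_1:=p_1(y|x^*)<q<q_0:=p_0(y|x^*)$. Take $m=\lceil\log n/\log(1/q)\rceil$. Stop at the first $i\le m$ with $Y_i\ne y$, and set $N=n+1$ if there is none.

Then $\mathbb E_\infty N\ge nq_0^m\to\infty$. For each fixed $\nu$, the conditional delay is at most
$$\frac1{1-q_1}+(n+1)q_1^{m-\nu+1}\longrightarrow\frac1{1-q_1}.$$
So (1) holds for every $\alpha$ with the same constant $D$, and every speed is achievable.

(b) Take $m=\lceil\sqrt n\rceil$, and use CuSum with a forced stop at time $m$. By Lemma 5, $\liminf_n\mathbb E_\infty N\ge1/\alpha$, and the delay is at most $(b+\gamma)/\Delta^*$ for every $\nu$.

Conversely, we may assume $D\le b/\Delta^*$. For large $n$, we have $\mathbb E_\infty N\ge1/(2\alpha)$, and (3) holds with $D+1$. If no multiple of $H$ were good, then
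$$\mathbb E_\infty N\le H\sum_{j\ge0}(1-\alpha b^4)^j<\frac1{2\alpha}.$$
So a good time exists, and Lemma 6 gives $\Delta^*(D+1)\ge b-5\log b$. ∎

The second-order converse needs a local constraint in addition to the average constraint (14).

**Lemma 8.** Suppose $\Delta D=b+r$ with $0\le r=O(u)$. For every good $t$,
$$\max_{|m-w|\le\ell}S(t,m)\ge-r-7\log b.$$

*Proof.* Put $v=r+7\log b$ and $b'=b-6\log b$. Suppose that $S(t,m)<-v$ whenever $|m-w|\le\ell$. Work under $\mathbb P_{t+1}(\cdot\,|N>t)$.

By change of measure, the event
$$F=\{N\le t+H,\ \Lambda(t,N-t)\le b'\}$$
has probability at most $e^{b'}f_t\le b^{-2}$. By the maximal Hoeffding inequality, the event
$$A=\Big\{\max_{m\le w+\ell}|M_m|\le\Delta\ell/2\Big\}$$
has probability at least $1-b^{-2}$.

Let $\tau'$ be the first $m$ with $\Delta m+M_m\ge b'+v$, truncated at $w+\ell$. On $A$ this level is reached by time $w+\ell$, because $v=o(\ell)$. Optional stopping gives
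$$\Delta\,\mathbb E\tau'=\mathbb E[\Delta\tau'+M_{\tau'}]\ge b'+v-o(1).$$

On $A$ we also have $\Lambda(t,m)\le b'$ for all $m<\tau'$. For $m\le w-\ell$, this follows from $c\ge0$, which gives $\Lambda(t,m)\le\Delta(w-\ell)+\Delta\ell/2\le b'$. For $w-\ell<m<\tau'$, we have $\Lambda(t,m)<\Delta m+M_m-v<b'$.

Thus $N-t\ge\tau'$ on $A\setminus F$. The complement of this event has probability at most $2b^{-2}$, and $\tau'=O(b)$. Therefore
$$b+r=\Delta D\ge b'+v-o(1)=b+r+\log b-o(1),$$
which is a contradiction. ∎

## 5. The cube-root converse

Assume we are in case (b) of Theorem 3. Let
$$\rho=\liminf\frac{\Delta D^*-b}u .$$
By Theorem 2 and (13), $0\le\rho\le\rho^*$. We must show that $\rho>0$, and that $\rho\ge\rho^*$ in case (c).

### 5.1 A stationary process with nearly nonnegative gaps

Choose a sequence $b\to\infty$ and achievable delays $D=(b+r)/\Delta$, with $r\ge0$ and $r/u\to\rho$. For each $b$, Fano's inequality lets us choose $n\ge b^4$ such that a uniformly random codeword satisfies $I(X^n;Z^n)\ge n(R-b^{-2})$.

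Let $\bar P$ be its average letter distribution. Put $\eta=-\bar P\xi$ and $h=n^{-1}\mathrm{KL}(Z^n\|Q^n)$. By (8) and (14),
$$h+\bar Pd\le\lambda\eta+b^{-2},\qquad\eta\le(\rho+o(1))u^{-2}.$$
Passing to a subsequence, we obtain
$$u^2\eta\to\theta\in[0,\rho],\qquad u^2h\le\lambda\theta+o(1),\qquad\bar Pd=O(u^{-2}).\tag{15}$$
Set $a=\rho-\theta$.

Apply an independent uniform cyclic shift to the sequence $(X_i,Z_i)$, and keep the same notation. The shifted sequence is stationary. Given the inputs, its outputs are still independent with law $W$. Shearer's inequality over the $n$ shifts of an index set $J$, followed by convexity, gives
$$\mathrm{KL}(Z_J\|Q^J)\le|J|\,h.\tag{16}$$

Take $g$ from Lemma 4. Put $\phi=Wg-\xi$ and $\zeta_i=g(Z_i)-Wg(X_i)$, so that
$$g(Z_i)=\xi(X_i)+\phi(X_i)+\zeta_i.\tag{17}$$
Given the inputs, the $\zeta_i$ are independent, centred and bounded.

The function $\phi$ has one sign on $\mathcal X_0$, and $\bar P(\mathcal X_0^c)=O(\bar Pd)$. Also $\bar P\phi=(\bar PW-Q)g+\eta$. Pinsker's inequality and (16) therefore give
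$$\bar P|\phi|\le|\bar P\phi|+O(\bar Pd)=O(\sqrt h+u^{-2}).\tag{18}$$

Define the *gaps* $G_i=r+\sum_{j=i+1}^{i+w}\xi(X_j)$, and write $G^-=\max(-G,0)$.

**Lemma 9.** We have $\mathbb EG_0=(a+o(1))u$ and $\mathbb EG_0^-=o(u)$.

*Proof.* The first claim follows from $\mathbb EG_0=r-w\eta$.

For the second, let $U=\max_{|m-w|\le\ell}|S(0,m)-S(0,w)|$, computed on the shifted sequence. We bound $\mathbb EU$ by applying (17) on the $2\ell$ indices involved.

- The $\zeta$ terms contribute $O(\sqrt\ell)$, by Doob's inequality.
- The $\phi$ terms contribute $O(\ell/u)$, by (15) and (18).
- Let $F$ be the largest absolute partial sum of the $g$ terms. Under i.i.d. $Q$ outputs, the maximal Hoeffding inequality gives $\mathbb Ee^{F/\sqrt\ell}=O(1)$. Under the actual law, (5) and (16) then give $\mathbb EF\le\sqrt\ell\,(2\ell h+O(1))=O(\sqrt\ell)$.

Since $\ell=o(u^2)$, we get $\mathbb EU=o(u)$.

If the shift is a good time for the transmitted codeword, Lemma 8 gives $G_0\ge-7\log b-U$. A bad shift has probability at most $5/b^2$, and $|G_0|=O(w)$ always. The claim follows. ∎

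### 5.2 Proof that $\rho>0$

Suppose $\rho=0$. Then $\theta=a=0$. By (15), (18) and Lemma 9,
$$h=o(u^{-2}),\qquad\bar P|\phi|=o(1/u),\qquad\mathbb E|G_0|=o(u).$$
Let $m=\lceil u^2\rceil$. For a sequence $(v_i)$, define
$$\Gamma(v)=\frac1{\sqrt{2m}}\sum_{i=1}^m(v_{w+i}-v_i).$$
Then $\Gamma(\xi(X))=(G_m-G_0)/\sqrt{2m}$ tends to $0$ in $L^1$, and so does $\Gamma(\phi(X))$.

By (16) and Pinsker's inequality, the $2m$ outputs involved are within $o(1)$ of i.i.d. $Q$ in total variation. So $\Gamma(g(Z))$ converges in law to a centred Gaussian of variance $Q(g^2)$. By (17), $\Gamma(\zeta)$ has the same limit. Fatou's lemma gives
$$\liminf\mathbb E\,\Gamma(\zeta)^2\ge Q(g^2).$$

On the other hand, conditional independence of the $\zeta_i$ gives
$$\mathbb E\,\Gamma(\zeta)^2=(\bar PW)(g^2)-\bar P\big((Wg)^2\big)=Q(g^2)-\bar P(\xi^2)+o(1).$$
By (15) and (16), every limit point $P$ of $\bar P$ has $Pd=0$, $PW=Q$ and $P\xi=0$. Such a $P$ is optimal, so $\liminf\bar P(\xi^2)\ge\sigma^2>0$. The last two displays now contradict each other. This completes the proof of Theorem 3(b).

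### 5.3 The exact constant

Under the hypothesis of Theorem 3(c), we can choose $g$ so that $g(Z_i)=\xi(X_i)$ almost surely. Then $Qg=0$ and $Q(g^2)=\sigma^2$.

**A Brownian limit.** Fix $k$ and $T$. For $j=1,\dots,k$, let $B^{(b)}_j$ be the piecewise linear path on $[0,T]$ with
$$B_j^{(b)}(i/u^2)=\frac1u\sum_{l=1}^ig(Z_{(j-1)w+l}).$$
These paths depend on $k\lceil Tu^2\rceil$ distinct outputs. If those outputs were i.i.d. $Q$, the joint law of the paths would converge to the law $\mathbb W$ of $k$ independent Brownian motions of variance $\sigma^2$.

By (15), (16) and the facts in Section 2.1, the actual paths converge in law along a subsequence to a continuous process $B$ with
$$\mathrm{KL}(B\|\mathbb W)\le kT\lambda\theta.\tag{19}$$

**The width of the paths.** Define
$$\Phi(B)=\sup(-B_1)+\sum_{j=1}^{k-1}\sup(B_j-B_{j+1})+\sup B_k,$$
with all suprema taken over $[0,T]$. This is the height needed to stack the $k$ paths in order without crossings.

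From the definition of the gaps,
$$B_j^{(b)}(s)-B_{j+1}^{(b)}(s)=\frac{G_{(j-1)w}-G_{(j-1)w+\lfloor su^2\rfloor}}u+O(1/u).$$
Take the maximum over a fixed finite set of times that includes $0$. This maximum is nonnegative, and by Lemma 9 and stationarity its mean is at most $a+o(1)$. Fatou's lemma, followed by monotone convergence over finite sets of times, gives $\mathbb E\sup(B_j-B_{j+1})\le a$.

Under $\mathbb W$, the variable $\sup|B_1|+\sup|B_k|$ has Gaussian tails, uniformly in $k$. Apply (5) to a small multiple of its square and use (19). For fixed $T$, its mean under the law of $B$ is then $O(\sqrt k)$. Hence
$$\mathbb E\Phi(B)\le ka+O(\sqrt k).\tag{20}$$

**Small width is unlikely under $\mathbb W$.** Fix $\varepsilon>0$ and suppose $\Phi\le L$. Given $z_1,\dots,z_k>0$ with $\sum_jz_j<\varepsilon L$, put
$$y_1=\sup(-B_1)+z_1,\qquad y_{j+1}=y_j+\sup(B_j-B_{j+1})+z_{j+1}.$$
Then $y+B$ stays in $\Omega_{(1+\varepsilon)L}$. The starting points $y$ obtained in this way have volume $(\varepsilon L)^k/k!$. By Fubini's theorem and (6),
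$$\mathbb W(\Phi\le L)\le(1+1/\varepsilon)^k\exp\Big(-\frac{T\pi^2\sigma^2k^3}{6(1+\varepsilon)^2L^2}\Big).$$

Let $\Psi=T\pi^2\sigma^2k^3/\big(6(1+\varepsilon)^2\Phi^2\big)$. The last bound says that $\mathbb W(\Psi\ge v)\le(1+1/\varepsilon)^ke^{-v}$ for all $v>0$. Integrating gives
$$\mathbb E_{\mathbb W}\,e^{\Psi/(1+\varepsilon)}\le1+\varepsilon^{-1}(1+1/\varepsilon)^k\le(1+1/\varepsilon)^{k+1}.$$

**Conclusion.** Apply (5) with $f=\Psi/(1+\varepsilon)$, and use Jensen's inequality $\mathbb E\Phi^{-2}\ge(\mathbb E\Phi)^{-2}$. With (19) and (20), this gives
$$kT\lambda\theta\ge\frac{T\pi^2\sigma^2k^3}{6(1+\varepsilon)^3\big(ka+O(\sqrt k)\big)^2}-(k+1)\log(1+1/\varepsilon).$$

The numbers $a$ and $\theta$ do not depend on $k$, $T$ or $\varepsilon$. Divide by $kT$ and let $k\to\infty$. This forces $a>0$. Then let $T\to\infty$ and $\varepsilon\to0$, which gives $\lambda\theta\ge\pi^2\sigma^2/(6a^2)$. Therefore
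$$\rho=a+\theta\ge a+\frac{\pi^2\sigma^2}{6\lambda a^2}\ge\rho^*.$$
Together with (13), this proves Theorem 3(c). ∎

## 6. Remarks

**Other false alarm criteria.** The converses use (2) only through its instance $t=n$, and (3) only through $\mathbb E_{t+1}[N-t\,|\,N>t]\le D$.

Theorems 2 and 3 also hold for a detector that keeps running after an alarm. In that version, the expected number of alarms under $\mathbb P_\infty$ must be at most $\alpha n$. The delay is the mean time to the first alarm at or after $\nu$. For the converses, drop the conditioning and let $f_t$ be the $\mathbb P_\infty$-probability of an alarm in $(t,t+H]$, so that $\sum_tf_t\le\alpha nH$. For achievability, raise an alarm whenever the CuSum statistic is at least $b$.

**What remains open.** For general noisy data channels, Theorem 3(b) determines the order $b^{1/3}$ but not its coefficient. The hypothesis of part (c) cannot simply be dropped. To see this, take $P$ as in Section 3.2 and let
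$$\vartheta=\sup_{P'\ne P}\frac{\mathrm{KL}(P'W\|PW)}{\mathrm{KL}(P'\|P)}.$$
This constant is the same for the product pair $(P^m,W^m)$ [15]. Using it in the data-processing step of Section 3.2, with $\theta=\vartheta\mathcal E/(\lambda k)+2\delta$, improves the upper bound from $\kappa$ to $\vartheta^{1/3}\kappa$. When all entries of $W$ are positive, $\vartheta<1$.
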